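\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assA}{Assumption (A$_k$)}
\newtheorem*{assO}{Assumption (O$_k$)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm O}
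\newcommand{\so}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Convex bodies whose sections have an unspecified axis of symmetry: principal frames and products of rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every hyperplane section of an ellipsoid, or of a body of revolution, is symmetric about some line. The higher-dimensional axial form of Bezdek's problem asks whether any other convex body in $\R^n$ has this property. We solve it for every $n\ge4$, with no assumption on the boundary of the body or on the position of the axes. The expected answer is wrong: the bodies in question are exactly the ellipsoids and the bodies invariant under $\SO(a)\times\SO(b)$ for some $a+b=n$. For sections of dimension $3\le k\le n-2$, only ellipsoids and bodies of revolution remain. We also obtain the affine versions of both classifications. The proof locates the axis of a section through its covariance matrix and its higher moments, which allows us to differentiate the axis with respect to the hyperplane. A parity argument then extends the symmetry of a generic section to a neighborhood of that section, and a continuation argument extends it to the whole body.
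\end{abstract}

\section{Introduction}

Recognizing a convex body from the symmetries of its sections is one of the oldest themes in geometric tomography. Its prototype is the theorem of \citet{brunn}: in dimension at least three, a convex body whose hyperplane sections all have a center is an ellipsoid. By the false centre theorem \citep{apr,larman}, the sections through one point suffice, unless that point is a center of the body. Symmetries other than point reflections are harder to handle. A center can only be the centroid, whereas an axis has an unknown direction that changes from section to section.

In general terms, let $K\subset\R^n$ be a convex body and let $\Aut(K)$ be its group of affine symmetries. For every flat $E$, the stabilizer
\[
\Aut(K)_E=\{g\in\Aut(K):gE=E\}
\]
acts on $K\cap E$. The inverse problem \citep[Problem~2.1]{az} prescribes a type of symmetry for the sections and asks what it forces on $\Aut(K)$.

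\paragraph*{Axial symmetry with an unknown axis}
In 1999 K.~Bezdek conjectured that a convex body in $\R^3$ whose plane sections all have an axis of symmetry is an ellipsoid or a body of revolution. \citet{acjm} proposed several extensions to higher dimensions, which are surveyed in \citet[Section~3.2]{az}. In one of them, every hyperplane section is assumed to be symmetric about a \emph{line}. This is the problem we study. The expected conclusion is again an ellipsoid or a body of revolution, and \citet[Question~3.11]{az} ask for it, in the orthogonal and in the affine setting, even when only the sections through a non-central point are given. We work in dimension $n\ge4$, where an axis of a hyperplane section is no longer a mirror of it.

\paragraph*{Why the position of the axis matters}
Earlier results that reach this conclusion prescribe where the axes lie. In $\R^3$, \citet{jmm} assume that, for each point of a fixed line, all sections through that point have an axis through it. In $\R^n$, \citet{acjm} treat strictly convex, centrally symmetric bodies whose sections through a given non-central point all have an axis through that point; see \citet[Theorem~3.10]{az} for the precise statement. The closest work is \citet[Theorem~1]{az}. It allows arbitrary convex bodies, but the axes must pass through a fixed point and their complementary subspaces must be parallel to a fixed hyperplane. These theorems use fewer sections than ours, so ours do not contain them. To our knowledge, however, no classification was known for $n\ge4$ when the axes are unrestricted, even for smooth bodies.

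\paragraph*{Our contribution}
We give that classification (Theorems~\ref{thm:main} and~\ref{thm:low}). For hyperplane sections it contains a family that had not been anticipated, namely the bodies invariant under a product of two rotation groups. Finding these bodies is easy. The work lies in proving that there are no others, and that they disappear in codimension two or more.

Our starting point comes from statistics. To test a distribution for symmetry about an unknown subspace, \citet{ccfh} use the fact that an orthogonal symmetry commutes with the covariance matrix. When the spectrum is simple, this leaves finitely many candidates, and they move regularly when the distribution is perturbed. We apply this idea to the uniform distribution on each section. Repeated eigenvalues cannot be excluded here, so we add higher moments and use the slice construction for compact groups \citep{mostow}. The unknown axis then becomes a Lipschitz function of the hyperplane, and we can differentiate it. That a varying section yields polynomial vector fields tangent to its boundary is also the basis of the work of \citet{imn} on Banach's isometric problem. The main new step is Lemma~\ref{lem:slices}, which solves the resulting equations by means of convexity and parity.

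\paragraph*{Paper organization}
Section~\ref{sec:setup} fixes the terminology and presents the examples. Section~\ref{sec:frames} constructs the principal frames, and Section~\ref{sec:problem} formulates the problem. Section~\ref{sec:main} states the classification and the results behind it. Section~\ref{sec:cases} treats two particular cases, and Section~\ref{sec:disc} lists what is left open. All proofs are in the Supplementary Material at the end.

\section{Setup}\label{sec:setup}

A convex body is a compact convex set with nonempty interior. Throughout, $K\subset\R^n$ is a convex body, $n\ge4$, and $S=\partial K$. A \emph{$k$-section} is a set $K\cap E$, where $E$ is a $k$-dimensional flat that meets the interior of $K$. We write $\cH$ for the set of hyperplanes that meet the interior of $K$.

An \emph{axial symmetry} of a convex body $D$ is an affine involution that preserves $D$ and whose fixed set is a line. This line is an \emph{affine axis} of $D$. It is an \emph{orthogonal axis} if the involution is an isometry.

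\subsection{Bodies invariant under two rotation groups}

\begin{definition}
The body $K$ is \emph{birotational of type $(a,b)$}, where $a\ge2$, $b\ge1$ and $a+b=n$, if after a translation it is invariant under $\SO(V_1)\times\SO(V_2)$ for an orthogonal decomposition $\R^n=V_1\oplus V_2$ with $\dim V_1=a$ and $\dim V_2=b$. When $b=1$, it is a \emph{body of revolution}.
\end{definition}

\begin{example}
Write $p=p_1+p_2$ with $p_i\in V_i$. For $b\ge2$, a body is birotational when membership depends only on $(|p_1|,|p_2|)$. Examples are the product of balls $B^a\times B^b$ and the analytic body $\{|p|^2+|p_1|^4+|p_2|^4\le1\}$.
\end{example}

\begin{proposition}\label{prop:suff}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every hyperplane section of a birotational body has an orthogonal axis.
\item For $k\ge2$, every $k$-section of an ellipsoid or of a body of revolution has an orthogonal axis.
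\item Every line through the origin in $V_2$ is an orthogonal axis of a birotational body.
\end{enumerate}
\end{proposition}

\section{Symmetry and principal frames}\label{sec:frames}

The centroid and the covariance matrix of a convex body are those of the uniform distribution on it. We call the body \emph{isotropic} if they equal $0$ and $I$. The first proposition is the form in which we use the observation of \citet[Proposition~3.1]{ccfh}.

\begin{proposition}\label{prop:cov}
Let $D\subset\R^d$ be a convex body with covariance matrix $\Sigma$. Every $g\in\Aut(D)$ fixes the centroid, and its linear part $L$ satisfies $L\Sigma L^\top=\Sigma$. In particular, an orthogonal axis is a principal axis. If $D$ is isotropic, then $\Aut(D)$ is a closed subgroup of $\Or(d)$, and an axial symmetry whose axis has unit direction $e$ must be $\sigma_e=2ee^\top-I$.
\end{proposition}

Now put $d=n-1$, fix $H_0\in\cH$, and choose affine coordinates $(p,z)\in\R^d\times\R$ with $H_0=\{z=0\}$. The hyperplanes near $H_0$ are the graphs of the small affine functions $\ell$ on $\R^d$. We identify the corresponding sections with
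\[
K_\ell=\{p\in\R^d:(p,\ell(p))\in K\}.
\]

\begin{proposition}\label{prop:frames}
For $\ell$ near $0$ there are invertible affine maps $T_\ell$ of $\R^d$, Lipschitz in $\ell$, such that $D_\ell=T_\ell^{-1}K_\ell$ is isotropic and $\Aut(D_\ell)\subseteq\Aut(D_0)$.
\end{proposition}

\begin{remark}
Suppose that we only consider isometries and that the covariance matrix of the section has simple spectrum. The eigenvectors then provide such a frame, since they turn every symmetry into a diagonal matrix of signs. Proposition~\ref{prop:frames} reaches the same end with no condition on the spectrum.
\end{remark}

The \emph{size} of a compact Lie group is the pair formed by its dimension and its number of components. Sizes are well ordered lexicographically, and a proper closed subgroup has strictly smaller size.

\begin{definition}
A hyperplane $H\in\cH$ is \emph{stable} if $\Aut(K\cap H')$ has the same size for all $H'$ near $H$.
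\end{definition}

By Proposition~\ref{prop:frames}, a hyperplane that minimizes this size within an open subset of $\cH$ is stable. Hence the stable hyperplanes form an open dense subset of $\cH$. If $H_0$ is stable, then $\Aut(D_\ell)=\Aut(D_0)$ for all small $\ell$.

\section{Recognizing symmetry from sections}\label{sec:problem}

We want to determine the bodies that satisfy one of the following conditions.

\begin{assA}
Every $k$-section of $K$ has an affine axis.
\end{assA}

\begin{assO}
Every $k$-section of $K$ has an orthogonal axis.
\end{assO}

To pass from a section to the body we need two local notions. An invertible affine map $g$ of $\R^n$ is a \emph{local symmetry on} an open set $W$ if $g(K\cap W)=K\cap g(W)$. It is a local symmetry \emph{along} a compact set if it is one on some neighborhood of that set.

A point of $S$ is \emph{smooth} if $K$ has only one supporting hyperplane there. An affine vector field is \emph{tangent} on a relatively open set $O\subseteq S$ if it is parallel to the supporting hyperplane at every smooth point of $O$. For $H\in\cH$ we put
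\[
\fa(H)=\{\text{affine vector fields tangent on some neighborhood of $S\cap H$ in $S$}\}.
\]

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a convex body, $n\ge4$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(A$_{n-1}$)} holds if and only if $K$ is an affine image of a birotational body.
\item \textup{(O$_{n-1}$)} holds if and only if $K$ is an ellipsoid or a birotational body.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:low}
Let $K\subset\R^n$ be a convex body and let $3\le k\le n-2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(A$_k$)} holds if and only if $K$ is an affine image of a body of revolution.
\item \textup{(O$_k$)} holds if and only if $K$ is an ellipsoid or a body of revolution.
\end{enumerate}
\end{theorem}

\subsection{Local extension and continuation}

The central result is local, and it needs neither of the two assumptions.

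\begin{theorem}\label{thm:local}
Let $n\ge4$, let $H\in\cH$ be stable, and let $\sigma$ be an axial symmetry of $K\cap H$. There are affine coordinates $(x,y,z)\in\R^{n-2}\times\R\times\R$, with $H=\{z=0\}$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the map $\widetilde\sigma(x,y,z)=(-x,y,z)$ extends $\sigma$ and is a local symmetry along $K\cap H$;
\item for every linear form $\eta$ on $\R^{n-2}$ there is $X_\eta\in\fa(H)$ whose $z$-component is $\eta(x)$.
\end{enumerate}
\end{theorem}

These local symmetries need not be symmetries of $K$. For instance, all sections near a simple vertex of a polytope are simplices, whatever the rest of the polytope looks like. We therefore start from a section that is as asymmetric as possible. Call $H\in\cH$ \emph{extremal} if $\Aut(K\cap H)$ has the smallest possible size and, subject to this, $\dim\fa(H)$ is smallest. Extremal hyperplanes exist and are stable.

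\begin{proposition}\label{prop:complete}
Assume \textup{(A$_{n-1}$)} and let $H$ be extremal. Let $\cG$ be the group generated by the flows of the fields in $\fa(H)$. Then every $g\in\cG$ is a local symmetry along $K\cap H$, the hyperplane $gH$ is extremal, and $\fa(gH)=\fa(H)$.
\end{proposition}

Thus $\cG$ moves $K\cap H$ inside $K$, so it is bounded. We will show that it preserves $K$, which gives Theorem~\ref{thm:main}(i). The remaining statements follow from a uniqueness property of the axis.

\begin{proposition}\label{prop:unique}
Let $K$ be isotropic and birotational with respect to $V_1\oplus V_2$, and suppose that it is not an ellipsoid. Let $F$ be a hyperplane through the origin with normal in $V_1$. Let $H=\{p:\ip{\nu_1+\nu_2}{p}=t\}$, with $\nu_i\in V_i\setminus\{0\}$, be stable and close enough to $F$. Then $H\cap\spn(\nu_1,\nu_2)$ is the only affine axis of $K\cap H$.
\end{proposition}

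\section{Some particular cases}\label{sec:cases}

\subsection{Dimension four}

An orthogonal axis of a three-dimensional body is the axis of a half-turn. By Theorem~\ref{thm:main}, every hyperplane section of $K\subset\R^4$ admits a half-turn in exactly three situations. The body is an ellipsoid, or a body of revolution, or it is congruent to a set in $\mathbb C^2$ that is invariant under $(w_1,w_2)\mapsto(e^{i\alpha}w_1,e^{i\beta}w_2)$ for all real $\alpha,\beta$. The bidisk is the simplest body of the third kind.

\subsection{Reflections through larger subspaces}

Question~3.11 of \citet{az} also concerns sections that are symmetric about $m$-dimensional flats. It asks whether the body must be an ellipsoid or be invariant under the rotations about an $m$-dimensional flat. Our examples give a negative answer for all $1\le m\le n-3$.

\begin{corollary}\label{cor:m}
Let $1\le m\le n-3$ and $K=B^2\times B^{n-m-1}\times[-1,1]^{m-1}$. Every hyperplane section of $K$ is invariant under the orthogonal reflection through some $m$-dimensional flat. No affine image of $K$ is invariant under all rotations about an $m$-dimensional flat.
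\end{corollary}

\section{Discussion and concluding remarks}\label{sec:disc}

The classification rests on three steps. Moments identify the unknown axis and make it differentiable. The first variation extends the symmetry of a section to a neighborhood. An extremal section then carries this local information to the whole body. Only the second step is specific to axes in an essential way. It uses twice that the subspace reversed by the symmetry has dimension at least two, so plane sections are outside the scope of our argument.

We have not classified the bodies whose hyperplane sections are symmetric about flats of dimension $2\le m\le n-3$. Nor have we treated the version in which only the sections through one point are given. In that version, \citet{montejano} has shown that central points give rise to further examples.

\section*{Supplementary Material}

This part contains the proofs of all the results stated above, together with five auxiliary lemmas.

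\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\numberwithin{equation}{section}

\section{Notation and conventions}

We put $d=n-1$ and $j=n-2$, so that $j\ge2$. The linear part of an affine map or field $A$ is $A'$. The flow of an affine field $X$ is $e^{tX}$, and $X\varphi$ is the derivative of a function $\varphi$ along $X$. We write $(u\wedge v)p=\ip vp u-\ip up v$. On the boundary of a convex body, ``a.e.'' refers to surface measure. We use the following standard facts; see \citet{schneider} and, for (F2), \citet[2.10.25]{federer}.

\begin{enumerate}[label=(F\arabic*)]
\item Almost every boundary point is smooth, and the unit normal is continuous on the set of smooth points. So tangency can be checked on a dense set of smooth points.
\item A null subset of the boundary meets almost every member of a family of parallel hyperplanes in a null subset of the boundary of the section.
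\item (Brunn--Minkowski.) The $d$-th root of the volume of parallel hyperplane sections of $K$ is concave on its support. If it is constant on an interval, the corresponding part of $K$ is a cylinder.
\item The radial function of $K$ is locally Lipschitz in the direction and in the interior base point. Hence a section and its moments are locally Lipschitz functions of the flat.
\end{enumerate}

\section{Proofs of the structural results}

\begin{proof}[Proof of Proposition~\ref{prop:suff} and Corollary~\ref{cor:m}]
(a) Choose unit vectors $f_i\in V_i$ such that the plane $\Pi=\spn(f_1,f_2)$ contains the normal of $H$. The reflection through $\Pi$ moves each component $p_i$ within its $\SO(V_i)$-orbit. So it preserves $K$ and $H$, and its fixed set in $H$ is the line $H\cap\Pi$.

(b) The sections of an ellipsoid are ellipsoids. For a body of revolution, a $k$-flat $E$ is parallel to some $(k-1)$-dimensional subspace $U\subseteq V_1$. The reflection through $U^\perp$ preserves $K$ and $E$, and it fixes a line of $E$.

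(c) The reflection through such a line also moves each $p_i$ within its orbit.

For the first claim of the corollary, repeat (a) with $\Pi\oplus\R^{m-1}$ in place of $\Pi$. The extreme points of $K$ form finitely many disjoint copies of $\mathbb S^1\times\mathbb S^{n-m-2}$. If the second claim failed, the orbit of some extreme point would be a sphere of dimension $n-m-1\ge2$ contained in one of these copies. The dimensions agree, so the sphere would be the whole copy. But the copy is not simply connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
An affine symmetry preserves the uniform distribution on $D$, hence its mean and covariance. If $L$ is orthogonal, then $L\Sigma=\Sigma L$, so a one-dimensional fixed space of $L$ is spanned by an eigenvector of $\Sigma$. If $\Sigma=I$, then $L$ is orthogonal, and an orthogonal involution is determined by its fixed space.
\end{proof}

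\begin{proof}[Proof of Proposition~\ref{prop:frames}]
Center $K_\ell$ and apply the inverse square root of its covariance matrix. By (F4) this normalization is Lipschitz in $\ell$, and it gives isotropic bodies $\widehat D_\ell$.

Let $m(\ell)$ be the list of moment tensors of $\widehat D_\ell$ of degree at most $r$. The group $\Or(d)$ acts orthogonally on the space of such lists. As $r$ grows, the stabilizers of $m(0)$ decrease, so they are eventually constant. Their intersection is $\Aut(\widehat D_0)$, because moments determine a compactly supported measure. Fix $r$ so that the stabilizer is $\Aut(\widehat D_0)$.

Near the compact orbit $\Or(d)m(0)$, the nearest-point projection $\pi$ onto it is smooth and equivariant. A smooth local section of the orbit map gives $R_\ell\in\Or(d)$, Lipschitz in $\ell$, with $R_0=I$ and $R_\ell m(0)=\pi(m(\ell))$. Put $D_\ell=R_\ell^{-1}\widehat D_\ell$. A symmetry of $D_\ell$ fixes $R_\ell^{-1}m(\ell)$. It therefore fixes the projection $m(0)$ of this point, and so it lies in $\Aut(D_0)$.
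\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem:flow}
Let $X$ be tangent on $O$, and let $C\subseteq K$ be compact with $C\cap S\subseteq O$. There are an open set $W\supset C$ and $\varepsilon>0$ such that $e^{tX}$ is a local symmetry on $W$ for $|t|<\varepsilon$. In particular, the flow of a field tangent on all of $S$ preserves $K$.
\end{lemma}

\begin{proof}
Let $f$ be the gauge of $K$ about an interior origin. For $q$ near $C\cap S$, the point $\widehat q=q/f(q)$ lies in $O$. If $\widehat q$ is smooth, then
\[
Xf(q)=\ip{\nabla f(\widehat q)}{X(q)-X(\widehat q)},\qquad\text{so}\qquad |Xf(q)|\le c\,|f(q)-1|.
\]
By Fubini's theorem this holds at almost every time on almost every trajectory. By Gronwall's inequality, $f-1$ changes along such a trajectory by a factor between $e^{-c|t|}$ and $e^{c|t|}$. By continuity the same is true on every trajectory near $C\cap S$, so the sign of $f-1$ is preserved. Near the other points of $C$, which are interior to $K$, there is nothing to prove.
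\end{proof}

\begin{lemma}\label{lem:alg}
Let $H\in\cH$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fa(H)\subseteq\fa(H')$ for all $H'$ near $H$.
\item If $g$ is a local symmetry along $K\cap H$, then $gH\in\cH$, $K\cap gH=g(K\cap H)$ and $\fa(gH)=g_*\fa(H)$.
\item $\fa(H)$ is a Lie algebra, and $(e^{tX})_*\fa(H)=\fa(H)$ for all $X\in\fa(H)$ and $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A basis of $\fa(H)$ is tangent on a common neighborhood of $S\cap H$, and this neighborhood contains $S\cap H'$ for $H'$ near $H$. This gives (a). In (b), the set $g(K\cap H)$ is open and closed in the convex set $K\cap gH$, so the two coincide. The other claims hold because $g$ preserves interior points, smooth points and supporting hyperplanes near $K\cap H$. For small $t$, Lemma~\ref{lem:flow} and parts (a), (b) give $\fa(H)\subseteq(e^{tX})_*\fa(H)$, with equality by dimension. The group law extends this to all $t$, and differentiation gives closure under brackets.
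\end{proof}

For the next lemma, take coordinates $(x,y,z)\in\R^j\times\R\times\R$ whose origin is interior to $K$. Suppose that $D=K\cap\{z=0\}$ is isotropic and invariant under $\sigma(x,y)=(-x,y)$, and that a.e.\ point of $\partial D$ is a smooth point of $K$. At such a point write the gradient of the gauge of $K$ as $(N,G)=(N_x,N_y,G)$. Since $N$ is the gradient of the gauge of $D$, the function $N_x$ is odd under $\sigma$ and $N_y$ is even. Let $G_+$ and $G_-$ be the even and odd parts of $G$. Finally, let $\mathcal W$ be the space of functions on $\partial D$ of the form
\[
\ip{a(y)}{N_x}+\xi(x)N_y,\qquad a:\R\to\R^j\text{ affine},\quad \xi:\R^j\to\R\text{ linear}.
\]
Functions that agree a.e.\ are identified.

\begin{lemma}\label{lem:slices}
Suppose that $G_-$, $yG_-$ and $\eta(x)G_+$ belong to $\mathcal W$ for every linear form $\eta$. Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
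\item $G_-=\ip v{N_x}$ for a constant vector $v$;
\item $G_+=\kappa N_y$ for a constant $\kappa$;
\item $D$ is invariant under $\Or(j)$ acting on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_-=\ip{a_0(y)}{N_x}+\xi_0(x)N_y$ and $yG_-=\ip{a_1(y)}{N_x}+\xi_1(x)N_y$. Put $\alpha(y)=ya_0(y)-a_1(y)$ and $\zeta_y=y\xi_0-\xi_1$. Then
\begin{align}
\zeta_y(x)N_y&=-\ip{\alpha(y)}{N_x},\label{eq:B}\\
\eta(x)G_+&=\ip{A_\eta(y)}{N_x}+(C\eta)(x)N_y,\label{eq:A}
\end{align}
where $A_\eta(y)$ is affine in $y$, and both $A_\eta$ and $C\eta$ can be chosen linear in $\eta$.

Let $I$ be the interior of the projection of $D$ to the $y$-axis. For $y\in I$, the slice $D^y=\{x:(x,y)\in D\}$ is an origin-symmetric convex body in $\R^j$. Up to a null set, $\partial D$ consists of the sets $\partial D^y$, $y\in I$, and of at most two end facets. By (F2), for a.e.\ $y\in I$ the two identities hold a.e.\ on $\partial D^y$. There $N_x$ is an outer normal of $D^y$, so its $j$ components are linearly independent functions. Since $(0,y,0)$ is interior to $K$, there is a constant $M=M(y)$ with
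\begin{equation}\label{eq:bound}
|N_x|+|N_y|+|G_+|\le M\ip x{N_x}\quad\text{on }\partial D^y.
\end{equation}

\step{Step 1: reductions.} If $\xi_0=\xi_1=0$, then \eqref{eq:B} gives $\alpha=0$. Hence $a_0$ is constant and (i) holds. We may therefore assume that $\zeta_y\ne0$ for all but at most one $y$.

Suppose that $N_y$ vanishes identically on $\partial D^y$ for a set of $y$ of positive measure. By \eqref{eq:B} the polynomial $\alpha$ vanishes on this set, so $\alpha=0$ and $\zeta_y(x)N_y=0$ on $\partial D$. Then $N_y=0$ outside at most one end facet. This is impossible, because $N_y$ takes both signs on sets of positive measure. Thus $N_y\not\equiv0$ on $\partial D^y$ for a.e.\ $y$.

\step{Step 2: on almost every slice, $G_+=\kappa(y)N_y$ for a number $\kappa(y)$.} Fix $y$ with all the properties above, and suppose that $G_+$ and $N_y$ are linearly independent on $\partial D^y$. Let $\mathcal K$ be the space of pairs of linear forms $(\eta,\eta')$ such that
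\[
\eta\,G_++\eta'N_y=\ip w{N_x}\quad\text{on }\partial D^y
\]
for some $w\in\R^j$. The vector $w$ is unique and depends linearly on the pair. By \eqref{eq:A} and \eqref{eq:B}, $\mathcal K$ contains all pairs $(\eta,-C\eta)$ and also $(0,\zeta_y)$. Hence $\dim\mathcal K\ge j+1$, and some nonzero pair $(\eta_1,\eta_2)\in\mathcal K$ has $w=0$.

The forms $\eta_1,\eta_2$ are linearly independent. Otherwise we could cancel a common linear factor, which is nonzero a.e., and obtain a linear relation between $G_+$ and $N_y$. Therefore
\[
(G_+,N_y)=\rho\cdot(\eta_2,-\eta_1)
\]
for a measurable function $\rho\not\equiv0$. Every pair in $\mathcal K$ then satisfies $\ip w{N_x}=\rho\cdot(\eta\eta_2-\eta'\eta_1)$. If $w=0$, the quadratic form $\eta\eta_2-\eta'\eta_1$ vanishes on a set of directions of positive measure. It is then zero, and $(\eta,\eta')$ is a multiple of $(\eta_1,\eta_2)$.

So the map $\mathcal K\to\R^j$ has a one-dimensional kernel, and it is onto. Consequently $N_x=\rho\,q(x)$, where the components of $q$ are quadratic forms. As $N_x\ne0$, we have $\rho\ne0$ a.e. Dividing \eqref{eq:bound} by $|\rho|$ gives
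\[
|\eta_1(x)|+|\eta_2(x)|\le M\,|\ip x{q(x)}|
\]
a.e.\ on $\partial D^y$, and hence everywhere on it by continuity. Choose a two-dimensional subspace on which $\eta_1,\eta_2$ are independent. It meets $\partial D^y$ in a centrally symmetric closed curve. The left side is positive on this curve, while the odd function $\ip x{q(x)}$ has a zero on it. This contradiction proves the step.

\step{Step 3: conclusion.} Suppose first that $\kappa(y)$ equals an eigenvalue $\kappa$ of $C$ for a set of $y$ of positive measure. Take $\eta\neq0$ with $C\eta=\kappa\eta$. By \eqref{eq:A}, $A_\eta(y)=0$ on that set, so $A_\eta=0$. Then \eqref{eq:A} reads $\eta(x)(G_+-\kappa N_y)=0$ on all of $\partial D$, which gives (ii).

Otherwise $\kappa(y)-C$ is invertible for a.e.\ $y$. By \eqref{eq:A}, the $j$ independent functions $x_iN_y$ on $\partial D^y$ then lie in the span of the components of $N_x$. Hence $N_x=N_y\,Px$ for a matrix $P=P(y)$. In particular $N_y\ne0$ a.e., and \eqref{eq:bound} gives $|\ip x{Px}|\ge1/M$ on $\partial D^y$. The gauge $g_y$ of $D^y$ satisfies
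\[
\nabla\log g_y(x)=\frac{Px}{\ip x{Px}}\qquad(x\ne0).
\]
This holds a.e., and hence everywhere because the right side is continuous.

Let $P_a$ be the skew part of $P$. The field $P_ax/\ip x{Px}$ is the gradient of $\log g_y-\frac12\log|\ip x{Px}|$. For orthonormal $u,u'$, its circulation along the unit circle of $\spn(u,u')$ is a nonzero multiple of $\ip{P_au}{u'}$. Hence $P_a=0$. It follows that $\ip x{Px}$ is constant on $\partial D^y$, so $D^y$ is an ellipsoid. Moreover,
\[
\partial_y\log g_y=\frac{N_y}{\ip x{N_x}}=\frac1{\ip x{Px}}\quad\text{on }\partial D^y,
\]
which does not depend on the direction of $x$. As $\log g_y$ is locally Lipschitz in $y\in I$, all the slices are dilates of one ellipsoid. This ellipsoid is a ball because $D$ is isotropic, and (iii) holds.
\end{proof}

The next lemma is an elementary relative of the classification of symmetric submanifolds by \citet{ferus}. We prove it directly.

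\begin{lemma}\label{lem:lie}
Let $\fg\subseteq\so(n)$ be a Lie subalgebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\dim\fg p=n-1$ for some $p$, then the group generated by $\fg$ is transitive on every sphere about the origin.
\item Suppose that $\dim\fg p\le n-2$ for all $p$, and that $\fg$ is normalized by the reflection through a two-dimensional subspace $\Pi$. Suppose also that $\fg e_1\supseteq\Pi^\perp$ for a unit vector $e_1\in\Pi$. Then $\fg\supseteq\so(V_1)\oplus\so(V_2)$ for an orthogonal decomposition $\R^n=V_1\oplus V_2$ with $\dim V_1\ge2$ and $\dim V_2\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The orbit of $p$ is open in its sphere. The group acts by isometries, so the orbit contains a neighborhood of fixed radius of each of its points, and it is also closed. The other spheres follow by scaling.

(b) Put $U=\Pi^\perp$, so that $\fg e_1=U$, and complete $e_1$ to an orthonormal basis $e_1,e_2$ of $\Pi$. Let $\fp$ be the space of elements of $\fg$ that anticommute with the reflection. They have the form $X=u\wedge e_1+v\wedge e_2$ with $u,v\in U$, and $\fp e_1=U$. For two such elements,
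\[
0=\ip{[X,\widetilde X]e_1}{e_2}=\ip u{\widetilde v}-\ip{\widetilde u}v.
\]
Since $\widetilde u$ is arbitrary, $v=Ru$ for a symmetric operator $R$ on $U$.

Take an orthonormal basis of $U$ with $Ru_i=r_iu_i$, and put $f_i=e_1+r_ie_2$. Then $u_i\wedge f_i\in\fp$, and for $i\ne l$,
\[
[u_i\wedge f_i,\,u_l\wedge f_l]=-\ip{f_i}{f_l}\,u_i\wedge u_l,\qquad [u_i\wedge u_l,\,u_i\wedge f_i]=-u_l\wedge f_i.
\]
If $\ip{f_i}{f_l}\ne0$, then $u_l\wedge f_i\in\fp$, so $r_i=r_l$. Thus any two of the vectors $f_i\in\Pi$ are equal or orthogonal, and they take at most two values.

Let $V_1$ be spanned by $f_1$ and the $u_i$ with $f_i=f_1$, and let $V_2=V_1^\perp$. The corresponding fields $u_i\wedge f_1$ generate $\so(V_1)$. If a second value occurs, the remaining fields generate $\so(V_2)$. If not, $\dim V_2=1$.
\end{proof}

\begin{lemma}\label{lem:pin}
Let $V_1$ be a subspace with $\dim V_1\ge2$, and let $W$ be an open set on which every element of $\SO(V_1)$ is a local symmetry. Let $F\in\cH$ pass through the origin and have its normal in $V_1$. Then, for all $H'$ near $F$, every field in $\fa(H')$ is tangent on $S\cap W$.
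\end{lemma}

\begin{proof}
The subspace $V_1^\perp$ has codimension at least two, so the smooth points outside it are dense in $S$. Tangency at a point is a linear condition on a finite-dimensional space of fields. By (F1), there are therefore finitely many smooth points $p_1,\dots,p_r\in(S\cap W)\setminus V_1^\perp$ such that every affine field tangent at them is tangent on $S\cap W$. Let $\nu_i$ be the normal at $p_i$.

The orbit $\SO(V_1)p_i$ is a connected sphere contained in $S$, and $gp_i$ is a smooth point with normal $g\nu_i$. This sphere has points on both sides of $F$, so it meets every $H'$ near $F$. For $X\in\fa(H')$, the real-analytic function $g\mapsto\ip{X(gp_i)}{g\nu_i}$ then vanishes on a nonempty open subset of the connected group $\SO(V_1)$. So it vanishes at the identity, and $X$ is tangent at $p_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

Apply Proposition~\ref{prop:frames} with $H_0=H$, and let $\ell$ range over a small ball. By stability, $\Gamma=\Aut(D_\ell)$ does not depend on $\ell$. The symmetry $\sigma$ corresponds to some $\sigma_{e_0}\in\Gamma$.

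For a unit vector $e$ with $\sigma_e\in\Gamma$, define the subspace
\[
Q_e=\R e+\{w\perp e:\ e\wedge w\in\Lie\Gamma\},
\]
and put $Q=Q_{e_0}$. Any unit vector $e\in Q$ is the image of $e_0$ under a rotation $\exp(e_0\wedge w)\in\Gamma$ with $w\in Q$, and this rotation preserves $Q$. Hence $\sigma_e\in\Gamma$ and $Q_e=Q$.

\step{Step 1: the first variation.} Call $\ell$ \emph{good} if $T$ is differentiable at $\ell$ and a.e.\ point of the boundary of the section is a smooth point of $K$. By Rademacher's theorem, (F1) and (F2), almost every $\ell$ is good. For good $\ell$, use the affine coordinates $(p,z)\mapsto(T_\ell p,\ell(T_\ell p)+z)$ on $\R^n$. In them the section is $D_\ell\times\{0\}$.

For an affine function $\varphi$ on $\R^d$, put
\[
\ell_s=\ell+s\,\varphi\circ T_\ell^{-1},\qquad B_\varphi=\frac d{ds}\Big|_{s=0}T_\ell^{-1}T_{\ell_s}.
\]
The affine field $B_\varphi$ is linear in $\varphi$, and $\|B_\varphi\|\le c\|\varphi\|$ uniformly in $\ell$.

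Let $p\in\partial D_\ell$ be a smooth point of $K$. The gauge of $K$ is differentiable at $p$, with gradient $(N,G)$ and $\ip Np=1$. By implicit differentiation, the gauge of $D_{\widetilde\ell}$ at $p$ is a differentiable function of $\widetilde\ell$ at $\widetilde\ell=\ell$. Its derivative along $\ell_s$ is
\begin{equation}\label{eq:var}
\delta_\varphi(p)=\ip N{B_\varphi(p)}+\varphi(p)\,G.
\end{equation}

Fix a unit vector $e\in Q$, and write $p=(x,y)$ with $x\perp e$ and $y=\ip pe$. Every $D_{\widetilde\ell}$ is invariant under $\sigma_e$, so $\delta_\varphi$ is even. Let $B_\varphi^-$ be the part of $B_\varphi$ that changes sign under $(\sigma_e)_*$. It has the form $(a(y),\xi(x))$, and the odd part of \eqref{eq:var} reads
\begin{equation}\label{eq:odd}
(\varphi G)_-=-\ip N{B^-_\varphi}\in\mathcal W.
\end{equation}
Taking $\varphi=1$, $\varphi=y$ and $\varphi=\eta(x)$ shows that Lemma~\ref{lem:slices} applies to $D_\ell$.

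\step{Step 2: for fixed $e$, alternative (i) of Lemma~\ref{lem:slices} holds for almost every $\ell$.} We show that each of the other two alternatives implies (i) outside a null set of $\ell$.

Suppose that (ii) holds at a good $\ell$. The derivative at $t=0$ of the volume of $K_{\ell+t}$ is a constant multiple of
\[
\int_{\partial D_\ell}\frac{G}{|N|}=\kappa\int_{\partial D_\ell}\frac{N_y}{|N|}+\int_{\partial D_\ell}\frac{G_-}{|N|}=0.
\]
The first integral on the right vanishes by the divergence theorem, and the second by oddness. By (F3), the section has maximal volume among the parallel ones. In each parallel family the maximizers form a closed interval. The endpoints depend semicontinuously on the direction, so they form a null set of hyperplanes. If $\ell$ is not an endpoint, then by (F3) the body is a cylinder near the section. So $G=\ip uN$ for a constant $u\in\R^d$, and taking odd parts gives (i).

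Now let $\mathcal L$ be the closed set of those $\ell$ for which (iii) holds. Almost every $\ell\in\mathcal L$ is good and is a density point of $\mathcal L$. Such a point can be approached within $\mathcal L$ from every direction. Hence each $\delta_\varphi$ is constant on each sphere $\partial D_\ell^y$.

On almost every such sphere, $N_x=\mu(y)x$ with $\mu(y)>0$, and $N_y$ depends only on $y$. Since $G_-\in\mathcal W$, we can write $G_-=\mu(y)\ip{h(y)}x$ for some $h(y)\in\R^j$. Fix a linear form $\eta\ne0$. The even part of \eqref{eq:var} for $\varphi=\eta(x)$ is
\[
\delta_\eta=\mu(y)\big[\ip x{Lx}+\eta(x)\ip{h(y)}x\big]+(\text{a function of }y),
\]
where the matrix $L$ does not depend on $y$. So the quadratic form in brackets is a multiple of $|x|^2$ for a.e.\ $y$. Subtracting the forms at two levels gives
\[
\eta(x)\ip{h(y)-h(\widetilde y)}x=\beta|x|^2
\]
for some $\beta$. As $j\ge2$, the form $\eta$ has a nonzero kernel, so $\beta=0$. Thus $h$ is a constant vector $v$, and $G_-=\ip v{N_x}$ off the end facets.

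In the relative interior of an end facet we have $N_x=0$. The supporting hyperplanes of $K$ do not vary there, so $G$ is constant and $G_-=0$. This proves (i).

\step{Step 3: the reversed subspace does not move.} Suppose that (i) holds, and let $\varphi$ depend only on $y$. By \eqref{eq:odd}, the field $B_\varphi^-+(\varphi(y)v,0)$ is tangent on $\partial D_\ell$. By Lemma~\ref{lem:flow}, applied to $D_\ell$, it belongs to $\Lie\Gamma\subseteq\so(d)$. Being odd and skew, it equals $e\wedge w$ with $w\perp e$, and $w\in Q_e=Q$. So the $y$-component of $B_\varphi$ is $\ip wx$ plus an affine function of $y$.

Apply this to a countable dense set of unit vectors $e\in Q$, and use the linearity of $\varphi\mapsto B_\varphi$. We find that, for almost every $\ell$,
\begin{equation}\label{eq:key}
(B'_\varphi)^\top b\in Q\qquad\text{whenever }b\in Q\text{ and }\nabla\varphi\in\R b.
\end{equation}

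Fix $\ell_1$ near $0$, and define $\lambda\in\R^d$ by $(T'_{\ell_1})^\top\lambda=e_0$. Put $b(\ell)=(T'_\ell)^\top\lambda$. Let $\psi(\ell)$ be its projection onto $Q^\perp$, so that $\psi(\ell_1)=0$. Consider a direction $\omega=c_0+c_1\ip\lambda\cdot$ in the space of affine functions. At a good $\ell$ it corresponds to $\varphi=\omega\circ T_\ell$, whose gradient is $c_1b(\ell)$. The derivative of $b$ in this direction is $(B'_\varphi)^\top b$.

Replace $b$ by $b-\psi\in Q$, both in this expression and in $\nabla\varphi$. The expression changes by at most $c\|\omega\||\psi|$, and by \eqref{eq:key} the result lies in $Q$. Hence
\[
|\partial_\omega\psi|\le c\|\omega\|\,|\psi|\qquad\text{for almost every }\ell.
\]
Gronwall's inequality gives $|\psi(\ell+\omega)|\le e^{c\|\omega\|}|\psi(\ell)|$ on almost every line parallel to $\omega$. By continuity this holds on every such line. Therefore $b(\ell_1+\omega)\in Q$ for all small $\omega$ of the above form.

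Let $U$ be the $j$-dimensional subspace of $\R^n$ that is parallel to the graph of $\ell_1$ and on which $\ip\lambda p=0$. The graphs of the functions $\ell_1+\omega$ are the nearby hyperplanes parallel to $U$. We have shown that each of their sections has an axial symmetry whose linear part is $-I$ on $U$. The size of this neighborhood of $\ell_1$ does not depend on $\ell_1$.

\step{Step 4: proof of (a).} For $q$ in the interior of the projection of $K$ to the plane $\R^n/U$, let $\gamma(q)\in\R^n$ be the centroid of the slice of $K$ over $q$. The hyperplanes of Step 3 project to a neighborhood of a line in the space of lines of this plane. Over each of these lines, the slices are centrally symmetric and their centers lie on an axis. So $\gamma$ is affine along each of them.

Take a small disc about the image of a fixed interior point of $K$ on $H$. On this disc, the second differences of $\gamma$ vanish in an open set of directions. The Hessians of the mollifications of $\gamma$ therefore vanish, and $\gamma$ agrees on the disc with an affine map $\overline\gamma$. All lines in a smaller neighborhood cross the disc, so $\gamma=\overline\gamma$ along them.

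Consequently the affine involution $\widetilde\sigma_{\ell_1}(p)=2\overline\gamma(p+U)-p$ preserves each of the corresponding sections. Hence it preserves the intersection of $K$ with a slab about the graph of $\ell_1$, whose width does not depend on $\ell_1$. For $\ell_1=0$, choose coordinates in which $U$ is the $x$-space, the fixed plane is $\{x=0\}$ and $H=\{z=0\}$. This gives (a).

\step{Step 5: proof of (b).} The involution $\widetilde\sigma_{\ell_1}$ is determined by $U$ and by the centroids of the slices through three fixed points. We take these points in the interior of $K$, over the disc, with affinely independent projections. As $U$ is Lipschitz in $\ell_1$, (F4) shows that $\widetilde\sigma_{\ell_1}$ is Lipschitz in $\ell_1$.

Let $\widetilde\sigma_s$ be the involution attached to the hyperplane $z=s\eta(x)$, and put $g_s=\widetilde\sigma_s\widetilde\sigma_0$. For small $s$, these maps are local symmetries on a fixed neighborhood of $K\cap H$. Along some sequence $s\to0$, the quotients $(g_s-\mathrm{id})/s$ converge to an affine field $X$. Since $g_s$ keeps the points of $S$ near $H$ in $S$, we have $X\in\fa(H)$.

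The function $z-s\eta$ is invariant under $\widetilde\sigma_s$, so $(z-s\eta)\circ g_s=z+s\eta$. Dividing by $s$ and passing to the limit gives $Xz=2\eta$. We take $X_\eta=X/2$. \qed

\section{From one section to the whole body}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Put $D=K\cap H$. It suffices to show that $g_t=e^{tX}$ is a local symmetry along $D$ for every $X\in\fa(H)$ and $t\ge0$. Indeed, Lemma~\ref{lem:alg} then shows that $g_tH$ is extremal and has the same algebra, so the statement can be iterated.

Let $\tau$ be the supremum of the numbers $\tau'$ such that $g_t$ is a local symmetry along $D$ for all $0\le t\le\tau'$. By Lemma~\ref{lem:flow}, $\tau>0$. Suppose that $\tau<\infty$, and write $H_t=g_tH$. For $t<\tau$, the hyperplane $H_t$ is extremal, $K\cap H_t=g_tD$ and $\fa(H_t)=\fa(H)$. Also $g_\tau D\subseteq K$, because $K$ is closed.

\emph{The hyperplane $H_\tau$ is not in $\cH$.} Otherwise $K\cap H_t\to K\cap H_\tau$, so $K\cap H_\tau=g_\tau D$. The symmetry group of this section then has minimal size. Lemma~\ref{lem:alg}(a) gives $\fa(H_\tau)\subseteq\fa(H)$, and extremality forces equality. So $X\in\fa(H_\tau)$. By Lemma~\ref{lem:flow}, the maps $g_s$ with $|s|<\varepsilon$ are local symmetries on a fixed neighborhood of $K\cap H_\tau$. Composing them with $g_t$, for $t$ close to $\tau$, contradicts the definition of $\tau$.

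Thus $H_\tau$ supports $K$. Let $z$ be an affine function that defines $H$. The function $z\circ g_\tau^{-1}$ does not change sign on $K$.

\emph{Crossing fields.} Say that $X$ \emph{crosses} $D$ if $Xz$ takes both signs on $D$. For $p\in D$ and small $s>0$, the point $g_{\tau-s}p$ lies in $K$, and
\[
z\circ g_\tau^{-1}(g_{\tau-s}p)=-s\,Xz(p)+O(s^2).
\]
If $X$ crosses $D$, this takes both signs, a contradiction. So the claim holds for crossing fields, at every extremal hyperplane.

\emph{General fields.} By (A$_{n-1}$) and Theorem~\ref{thm:local}, $\fa(H)$ contains a crossing field $Y=X_\eta$. For $t<\tau$, the field $(g_t)_*Y\in\fa(H_t)$ crosses $g_tD$. By the previous case, $g_te^{sY}D\subseteq K$ for all $s\ge0$. Letting $t\to\tau$ gives $g_\tau e^{sY}D\subseteq K$. For small $s>0$ this set has points strictly on both sides of $H_\tau$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
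Sufficiency follows from Proposition~\ref{prop:suff}. Assume (A$_{n-1}$). Let $H$ be extremal, put $D=K\cap H$ and $\fg=\fa(H)$, and let $\cG$ be as in Proposition~\ref{prop:complete}. Apply Theorem~\ref{thm:local} to an axial symmetry of $D$.

The closed convex hull $B$ of $\cG D$ is contained in $K$. It has interior points, because the fields $X_\eta$ move $D$ out of $H$. It is invariant under $\cG$. It is also invariant under $\widetilde\sigma$, which preserves $D$ and normalizes $\fg$. After an affine change of coordinates, $B$ is isotropic. Then $\fg\subseteq\so(n)$, the origin is interior to $K$, and $\widetilde\sigma$ is the orthogonal reflection through a two-dimensional subspace $\Pi$. The unit normal $e_1$ of $H$ lies in $\Pi$. Since $X\ip{e_1}\cdot=-\ip{Xe_1}\cdot$ for skew $X$, Theorem~\ref{thm:local}(b) gives $\fg e_1\supseteq\Pi^\perp$.

Suppose that $\dim\fg p=n-1$ for some $p$. By Lemma~\ref{lem:lie}(a), the orbit of a point of $\partial D$ is a whole sphere. This sphere is contained in $S$, so $K$ is a ball and we are done. Otherwise $\dim\fg p\le n-2$ for all $p$, and Lemma~\ref{lem:lie}(b) gives $\fg\supseteq\so(V_1)\oplus\so(V_2)$. It remains to prove that $\fg$ is tangent on all of $S$.

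Each $g_0\in\SO(V_1)$ is a local symmetry along $D$, and $\fa(g_0H)=\fg$. Apply Lemma~\ref{lem:flow} to a basis of $\so(V_1)$ along $g_0D$. It shows that all the elements of $\SO(V_1)$ near $g_0$ are local symmetries on a common neighborhood of $D$. By compactness, one open set $W\supset D$ serves for the whole of $\SO(V_1)$.

Let $F$ be any hyperplane through the origin with normal in $V_1$. Let $H'$ be stable and close to $F$, with normal $\nu$, and put $\fh=\fa(H')$. By Lemma~\ref{lem:pin}, $\fh\subseteq\fg$. By (A$_{n-1}$) and Theorem~\ref{thm:local}(b) at $H'$, we have $\dim\fh\nu\ge n-2$. Therefore
\[
\dim\fh p\ge n-2\ge\dim\fg p,\qquad\text{and so}\qquad\fh p=\fg p,
\]
for all $p$ outside the zero set of a nonzero homogeneous polynomial. That zero set meets $S$ in a null set, because the origin is interior to $K$. By (F1), $\fg$ is tangent on a neighborhood of $S\cap H'$.

Since $\dim V_1\ge2$, every point of $S$ lies on some such $F$. Since stable hyperplanes are dense, that point is a limit of points of $S\cap H'$ with $H'$ stable and $H'\to F$. Thus $\fg$ is tangent on a dense open subset of $S$, and by (F1) on all of $S$. By Lemma~\ref{lem:flow}, $K$ is invariant under $\SO(V_1)\times\SO(V_2)$.
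\end{proof}

\section{Orthogonal axes and sections of lower dimension}

The covariance matrix of a birotational body is block diagonal and is scalar on each $V_i$. After centering and rescaling $V_1$ and $V_2$, such a body is isotropic and is still birotational for the same decomposition.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Put $\fg=\Lie\Aut(K)\subseteq\so(n)$, $\nu=\nu_1+\nu_2$ and $\Pi_\nu=\spn(\nu_1,\nu_2)$. As $K$ is not a ball, Lemma~\ref{lem:lie}(a) gives $\dim\fg\nu\le n-2$. Since $(\so(V_1)\oplus\so(V_2))\nu=\Pi_\nu^\perp$, we get $\fg\nu=\Pi_\nu^\perp$. Lemma~\ref{lem:pin} with $W=\R^n$, together with Lemma~\ref{lem:flow}, gives $\fa(H)\subseteq\fg$.

Let $\sigma$ be any axial symmetry of $K\cap H$. By Theorem~\ref{thm:local}(b), each of the functions $\eta(x)$ has the form $\ip{X\nu}\cdot$ with $X\in\fg$. Both spaces of functions have dimension $n-2$, so they coincide. Their common zero sets therefore coincide, that is, $\{x=0\}=\Pi_\nu$. So the axis of $\sigma$ is $H\cap\Pi_\nu$. This line is indeed an axis, by the proof of Proposition~\ref{prop:suff}(a).
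\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Sufficiency follows from Proposition~\ref{prop:suff}. Assume (O$_{n-1}$) for the given scalar product $(\cdot,\cdot)$, and suppose that $K$ is not an ellipsoid. By part (i), $K$ is isotropic and birotational for another scalar product $\ip\cdot\cdot$, with the centroid as origin. The symbol $\perp$ refers to this second product.

By Propositions~\ref{prop:unique} and~\ref{prop:cov}, there is a nonempty open set of pairs $(\nu,t)$ for which the section has only one axial symmetry, namely the restriction of the reflection through $\Pi_\nu$. This restriction must be an isometry for $(\cdot,\cdot)$. So $\Pi_\nu^\perp$ is $(\cdot,\cdot)$-orthogonal to the direction $\Pi_\nu\cap\nu^\perp$ of the axis. Replacing $\nu_1$ by $s\nu_1$, with $s$ near $1$, changes this direction but not $\Pi_\nu$. Hence
\[
(u,\nu_1)=(u,\nu_2)=0\qquad\text{for all }u\in\Pi_\nu^\perp,
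\]
for an open set of pairs $(\nu_1,\nu_2)$.

Take $u\in V_i\cap\nu_i^\perp$. We see that an open set of vectors $\nu_i$ consists of eigenvectors of $(\cdot,\cdot)|_{V_i}$. So the two scalar products are proportional on each $V_i$. As $\nu$ varies, the vectors $u\in V_1\cap\nu_1^\perp$ span $V_1$ and the vectors $\nu_2$ span $V_2$. So $V_1$ and $V_2$ are $(\cdot,\cdot)$-orthogonal. Therefore $K$ is birotational for the given scalar product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Sufficiency follows from Proposition~\ref{prop:suff}. Assume (A$_k$). Since $k+1\ge4$, Theorem~\ref{thm:main} applies to each $(k+1)$-section, which is therefore affinely birotational. By Proposition~\ref{prop:suff}(c), (A$_{k+1}$) holds. By induction, every hyperplane section of $K$ is affinely birotational, and so is $K$. Under (O$_k$), the same induction shows in addition that $K$ is an ellipsoid or is birotational for the given scalar product.

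In both cases it remains to exclude a type $(a,b)$ with $b\ge2$ when $K$ is not an ellipsoid. Suppose that this occurs, and make $K$ isotropic. Take hyperplanes $H_i\to F$ as in Proposition~\ref{prop:unique}, with normals $\nu^{i}$. Each section $K\cap H_i$ is affinely birotational and has only one axis. By Proposition~\ref{prop:suff}(c), it is an affine body of revolution about that axis. Its slices parallel to $\Pi_{\nu^{i}}^\perp$ are therefore ellipsoids.

Along a subsequence, $\Pi_{\nu^{i}}\to\Pi=\spn(f_1,f_2)$ with unit vectors $f_1\in V_1$ and $f_2\in V_2$. The slices through the point of $H_i$ nearest to the origin converge to $K\cap\Pi^\perp$, so this section is an ellipsoid. Because $a,b\ge2$, the subspace $\Pi^\perp$ contains unit vectors $u_1\in V_1$ and $u_2\in V_2$. Then $K\cap\spn(u_1,u_2)$ is an ellipse that is symmetric in both coordinate lines. Every orbit of $\SO(V_1)\times\SO(V_2)$ meets this plane, so
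\[
K=\{p:c_1|p_1|^2+c_2|p_2|^2\le1\}
\]
for some $c_1,c_2>0$. Thus $K$ is an ellipsoid, a contradiction.
\end{proof}

\end{document}
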